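\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\HBM}{H^{\mathrm{BM}}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\DeclareMathOperator{\len}{length}

\title{The algebra action on Hilbert schemes of locally planar curves by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a complete, reduced, locally planar complex curve $C$ with $m$ irreducible components, Kivinen showed that a subalgebra $A$ of the Weyl algebra of $\A^{2m}$ acts on $\bigoplus_{n\geq 0}H_*(C^{[n]},\Q)$. We give a short proof, for the same operators. One dimension estimate reduces all the commutation relations to adding and removing elements of a finite set.
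\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $C$ denotes a complete reduced curve over $\C$ with planar singularities, and $C^{[n]}$ its Hilbert scheme of $n$ points. For integral $C$, the homology of $C^{[n]}$ was expressed through that of the compactified Jacobian by Maulik--Yun and Migliorini--Shende \cite{MY,MS}. Reducible curves were taken up by Migliorini--Shende--Viviani \cite{MSV}.

Rennemo \cite{R} recovered the formula for integral curves from an action of a Weyl algebra, modelled on the operators of Nakajima and Grojnowski \cite{Nak,Groj}. Kivinen extended the action to reducible curves. Our purpose is to give a simpler proof of his result \cite[Theorem 1.1]{K}, which reads as follows.

\begin{theorem}\label{thm:main}
Let $C_1,\dots,C_m$ be the irreducible components of $C$, and let $A$ be the subalgebra of the Weyl algebra of $\A^{2m}_\Q$ generated by
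\[
x_1,\dots,x_m,\qquad \partial_{y_1},\dots,\partial_{y_m},\qquad \sum_i y_i,\qquad \sum_i\partial_{x_i}.
\]
Then $V=\bigoplus_{n,d\geq0}H_d(C^{[n]},\Q)$, graded by $(n,d)$, is a bigraded $A$-module. The four kinds of generators have degrees $(1,0)$, $(-1,-2)$, $(1,2)$ and $(-1,0)$, respectively.
\end{theorem}

\begin{remark}
Completeness is implicit in \cite{K}, where $C$ is deformed as a projective scheme. It cannot be dropped: for the affine line $V$ lies in degree $d=0$, so $[\partial_y,y]=1$ is impossible.
\end{remark}

The proofs in \cite{R,K} deform $C$ so that the relative Hilbert schemes become smooth. They then treat the relations separately, using bivariant homology and the geometry of nested Hilbert schemes and their fiber products. We keep the deformation and the operators, and replace the rest by one estimate for pairs of subschemes, Proposition \ref{prop:dim}. It shows that each commutator is a cycle whose coefficients can be read off at configurations of distinct smooth points, where the correspondences are linear subspaces.

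Thus we need no bivariant theory, no smoothness or irreducibility of nested Hilbert schemes, and no description of the components of $C^{[n]}$. The relation $[\sum\partial_{x_i},\sum y_i]=0$ comes out together with the others. It has its own proof in \cite[\S5.2]{R} for integral curves, and is stated without a separate argument in \cite{K}. Besides standard analytic geometry and convolution in Borel--Moore homology, we use two classical facts about the plane, recalled in Theorem \ref{thm:plane}.

\begin{remark}
Discarding degenerate configurations by a dimension count is Nakajima's method for surfaces \cite{Nak}, and Rennemo uses an estimate over the discriminant in \cite[\S5.2]{R}. The closest precedent for Proposition \ref{prop:dim} is in \cite[\S2]{MY}. For suitable families of integral curves, Maulik and Yun prove that a relative Hilbert--Chow map is small, and use this to compute the correspondence adding a point at a generic point. For nodal families, smallness appears in Ran's work \cite{Ran}. Our estimate is a statement of the same kind, proved without compactified Jacobians or bounds on the strata of given $\delta$-invariant. A construction that does not deform the curve is given by Garner and Kivinen \cite{GK}, but it concerns punctual Hilbert schemes and a different algebra.
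\end{remark}

Section \ref{sec:geometry} constructs the deformation and proves the estimate. The operators are defined in Section \ref{sec:def}, and their relations are proved in Section \ref{sec:rel}.

\section{Geometry of relative Hilbert schemes}\label{sec:geometry}

We work with complex analytic spaces, and dimensions are complex. For a finite subscheme $Z$, we write $Z_a$ for its part supported at $a$, and $\cyc Z=\sum_a\len(Z_a)\,a$ for its cycle. The union $Z\cup Z'$ has ideal $\cI_Z\cap\cI_{Z'}$.

\begin{theorem}\label{thm:plane}
\leavevmode
\begin{enumerate}
\item (Fogarty \cite{Fog}.) The scheme $(\C^2)^{[n]}$ is smooth of dimension $2n$.
\item (Brian\c con \cite{Br}, Iarrobino \cite{Ia}.) The subschemes of $\C^2$ of length $k\geq1$ supported at a given point form a variety of dimension $k-1$.
\end{enumerate}
\end{theorem}

Let $\cC\to B$ be a proper flat family of reduced locally planar curves over a ball $B\subset\C^\beta$. Near a point $a$ of a fiber $\cC_b$, it is a hypersurface $f(z,w,b)=0$ in an open subset of $\C^2\times B$. Put $f_b=f(\cdot,\cdot,b)$ and $T^1_a=\cO_{\C^2,a}/(f_b,\partial_zf_b,\partial_wf_b)$. This space is finite dimensional, and is zero if $a$ is a smooth point of $\cC_b$.

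\begin{definition}
The family is \emph{locally versal} if for every $b$ the Kodaira--Spencer map
\[
T_bB\longrightarrow\bigoplus_{a\in\cC_b}T^1_a,\qquad \eta\longmapsto\partial_\eta f,
\]
is surjective. This is the usual condition, and it does not depend on the local equations; see \cite[Chapter II]{GLS}.
\end{definition}

The following fact is standard. We include a direct construction.

\begin{lemma}
There is a locally versal family with $\cC_0=C$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, each singular point $a$ has a neighborhood $\{f_0(z,w)=0,\ |z|<3\epsilon\}$, where $f_0$ is a Weierstrass polynomial of some degree $r$ in $w$. For small $\epsilon$ these neighborhoods are disjoint and, since $C$ is reduced, the discriminant of $f_0$ vanishes only at $z=0$. Choose finitely many monomials $g_j$, of degree less than $r$ in $w$, which span $T^1_a$. Put $f=f_0+\sum b_jg_j$, using separate parameters for different singular points.

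If $B$ is small, then over $\{\epsilon<|z|<2\epsilon\}\times B$ the hypersurface $f=0$ is an unramified covering. It is therefore the product of its central fiber with $B$. Along these products, glue the pieces $\{f=0,\ |z|<2\epsilon\}$ to the constant family with fiber $C\setminus\bigcup_a\{|z|\leq\epsilon\}$. The result is proper and flat with reduced fibers. The Kodaira--Spencer map is surjective at $0$, and hence near $0$ by Nakayama's lemma.
\end{proof}

Fix any locally versal family with $\cC_0=C$. Let $\cC^{[n]}$ be its relative Hilbert scheme (Douady space) of $n$ points, which is proper over $B$.

We describe $\cC^{[n]}\times_B\cC^{[n']}$ near a given pair of subschemes. Choose charts at the points of their supports, and translate them so that they are disjoint in $\C^2$. After restricting to a smaller ball, we have an open set $S\subset\C^2$ and a single equation $f$ on $S\times B$. A neighborhood of the pair is the zero locus in $S^{[n]}\times S^{[n']}\times B$ of the section
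\[
\sigma(Z,Z',b)=(f_b|_Z,\ f_b|_{Z'})
\]
of the vector bundle with fiber $\cO_Z\oplus\cO_{Z'}$. Call a subset of $S^{[n]}\times S^{[n']}$ \emph{invariant} if it is preserved by the local flows of polynomial vector fields on $\C^2$, acting on $Z$ and $Z'$ simultaneously.

\begin{lemma}\label{lem:rank}
Let $\Sigma\subset S^{[n]}\times S^{[n']}$ be an invariant locally closed submanifold on which $\ell=\len(Z\cup Z')$ is constant. Then the derivative of $\sigma|_{\Sigma\times B}$ has rank at least $\ell$ at every zero. In particular, its zero locus has dimension at most $\beta+\dim\Sigma-\ell$.
\end{lemma}

\begin{proof}
Let $(Z,Z',b)$ be a zero, let $\eta\in T_bB$, and let $\xi$ be a polynomial vector field with flow $\phi_t$. Along the path $(\phi_tZ,\phi_tZ',b+t\eta)$ in $\Sigma\times B$, trivialize the bundle by $\phi_t^*$. The derivative of $\sigma$ at $t=0$ is then the image of $\xi f_b+\partial_\eta f$ in $\cO_{Z\cup Z'}\subset\cO_Z\oplus\cO_{Z'}$.

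Polynomials surject onto $\cO_{Z\cup Z'}$, so the elements $\xi f_b$ fill the ideal $(\partial_zf_b,\partial_wf_b)$ of this ring. Since $f_b$ vanishes on $Z\cup Z'$, the quotient by this ideal is a quotient of $\bigoplus_aT^1_a$. The elements $\partial_\eta f$ fill it by local versality. So the image of the derivative contains $\cO_{Z\cup Z'}$.
\end{proof}

Taking $n'=0$ and $\Sigma=S^{[n]}$, which is smooth by Theorem \ref{thm:plane}(1), we recover a result of Shende \cite[Proposition 17]{S}.

\begin{corollary}\label{cor:smooth}
The space $\cC^{[n]}$ is a manifold of pure dimension $\beta+n$.
\end{corollary}

Choose two distinct smooth points $c_i,c_i'$ of $C$ on each component $C_i$. After shrinking $B$, they extend to $2m$ disjoint sections $s_i,s_i'\subset\cC$ passing through smooth points of the fibers. From now on, a \emph{section} means one of these, and $P$ is their union.

\begin{definition}
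The \emph{weight} of a pair $(Z,Z')\in\cC^{[n]}\times_B\cC^{[n']}$ is
\[
\sum_{a\notin P}\max(\len Z_a,\ \len Z'_a).
\]
The pair is \emph{good} if, away from $P$, both subschemes are reduced and consist of smooth points of the fiber.
\end{definition}

\begin{proposition}\label{prop:dim}
The pairs of weight $e$ form a set of dimension at most $\beta+e$. Those among them which are not good form a set of dimension less than $\beta+e$.
\end{proposition}

\begin{proof}
A subscheme supported at a smooth point of a curve is determined by its length. So once we fix the lengths of $Z$ and $Z'$ along each section, deleting the parts on $P$ is an injective holomorphic map. It preserves weight and goodness, and the resulting pairs avoid $P$. Hence it suffices to prove the statement, for all $n$ and $n'$, with $P$ replaced by the empty set.

If $Z$ and $Z'$ are reduced, the pair is determined up to finitely many choices by $b$ and $e$ points of $\cC_b$. Each fiber has finitely many singular points, so both bounds hold for such pairs.

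For the other pairs we use the local description above. The \emph{type} of a pair of subschemes of the plane is the unordered list of triples
\[
(k,k',l)=\bigl(\len Z_a,\ \len Z'_a,\ \len(Z_a\cup Z'_a)\bigr),\qquad a\in Z\cup Z'.
\]
There are finitely many types, and the pairs of each type form an invariant locally closed subvariety. The singular locus of an invariant variety is invariant. By splitting off singular loci repeatedly, we therefore cut each type into finitely many manifolds $\Sigma$ as in Lemma \ref{lem:rank}, with $\ell=\sum l$.

We bound $\dim\Sigma-\ell$ one point $a$ at a time, using Theorem \ref{thm:plane}(2). By symmetry, let $k\geq k'$ at $a$.
\begin{itemize}
\item If $k'=0$ or $Z_a=Z'_a$, then $(a,Z_a,Z'_a)$ depends on $2+(k-1)$ parameters, and $l=k$. The contribution is at most $1$.
\item Otherwise it depends on at most $2+(k-1)+(k'-1)$ parameters, and $l\geq k'+1$ because $Z_a\not\subset Z'_a$. The contribution is at most $k-1$.
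\end{itemize}
Thus each point contributes at most $\max(k,k')$, and strictly less if $\max(k,k')\geq2$. If $Z$ or $Z'$ is not reduced, we get $\dim\Sigma-\ell<e$, and Lemma \ref{lem:rank} finishes the proof.
\end{proof}

\section{Definition of the operators}\label{sec:def}

Homology is taken with rational coefficients. Since $C^{[n]}$ is compact, its ordinary and Borel--Moore homology agree. Let $G$ be a Borel--Moore class on a closed analytic subset of $\cC^{[n]}\times_B\cC^{[n']}$. Intersecting in the manifold $\cC^{[n]}\times\cC^{[n']}$ and projecting to the second factor gives an operator
\begin{equation}\label{eq:action}
H_*(C^{[n]})\longrightarrow H_*(C^{[n']}),\qquad \alpha\longmapsto p_{2*}\bigl((\alpha\times[\cC^{[n']}])\cap G\bigr).
\end{equation}
It raises homological degree by $\deg G-2(\beta+n)$. The properties of this construction are recalled in Section \ref{sec:conv}.

The letters $\gamma,\delta$ will stand for either $\cC$ or a section. We write $|\gamma|$ for the relative dimension, so that $|\cC|=1$ and $|s|=0$ for a section $s$. Consider the closed analytic set
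\[
\Gamma_\gamma=\{(Z,Z')\in\cC^{[n]}\times_B\cC^{[n+1]}:\ Z\subset Z'\text{ and the point }\cyc{Z'}-\cyc Z\text{ lies on }\gamma\}.
\]
Its points have weight at most $n+|\gamma|$, so $\dim\Gamma_\gamma\leq\beta+n+|\gamma|$ by Proposition \ref{prop:dim}.

\begin{definition}\label{def:ops}
Let $E_\gamma$ be the sum of the fundamental classes of the components of $\Gamma_\gamma$ of dimension $\beta+n+|\gamma|$, and let $F_\gamma$ be its transpose. Letting $n$ vary, with $\cC^{[-1]}=\emptyset$, we define operators on $V$ by
\[
x_i=E_{s_i},\qquad d_i=F_{s_i},\qquad \mu_+=E_\cC,\qquad \mu_-=F_\cC.
\]
By \eqref{eq:action}, $E_\gamma$ acts with degree $(1,2|\gamma|)$ and $F_\gamma$ with degree $(-1,2|\gamma|-2)$.
\end{definition}

For a smooth point $c\in C$, let $\iota_c:C^{[n]}\to C^{[n+1]}$ be the map $\cI_Z\mapsto\cI_Z\cI_c$. If $s$ is a section through $c$, then $\Gamma_s$ is the graph of the relative version of $\iota_c$, so $E_s$ acts as $(\iota_c)_*$. As in \cite{K}, a path of smooth points from $c_i$ to $c_i'$ gives a homotopy from $\iota_{c_i}$ to $\iota_{c_i'}$. Hence
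\begin{equation}\label{eq:move}
x_i=E_{s_i'}\quad\text{as operators on }V.
\end{equation}

\begin{remark}
Applied to the family used in \cite{K}, restricted to a ball, Definition \ref{def:ops} gives the operators defined there. Indeed, the transposed graph $F_{s_i}$ acts as the Gysin map $\iota_{c_i}^!$. The set $\Gamma_\cC$ is the nested Hilbert scheme $\cC^{[n,n+1]}$, and intersection with its fundamental class is the definition of the Gysin maps in $\mu_+=q_*p^!$ and $\mu_-=p_*q^!$; see \cite[\S\S2.3, 4.4]{R}.
\end{remark}

\begin{theorem}\label{thm:rel}
We have $[d_i,\mu_+]=[\mu_-,x_i]=1$ on $V$ for all $i$. Every other pair among the operators $x_i,d_j,\mu_+,\mu_-$ commutes.
\end{theorem}

This implies Theorem \ref{thm:main}. The elements $x_i,\partial_{y_i},\sum y_i,\sum\partial_{x_i}$ satisfy the same relations as $x_i,d_i,\mu_+,\mu_-$, and these relations suffice to write any word as a combination of ordered monomials. The ordered monomials are linearly independent in the Weyl algebra, since their leading terms are distinct monomials in $2m+2$ independent linear forms. So the relations are a presentation of $A$.

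\subsection{Convolution in Borel--Moore homology}\label{sec:conv}

We use the following standard facts; see \cite[\S\S2.6--2.7]{CG}.
\begin{enumerate}
\item If $T$ is an analytic set of dimension at most $r$, then $\HBM_{2r}(T)$ is the space of formal combinations of its $r$-dimensional irreducible components.

\item Let $M_1,M_2,M_3$ be complex manifolds of pure dimension. Let $G,G'$ be Borel--Moore classes on closed analytic sets $\Gamma\subset M_1\times M_2$ and $\Gamma'\subset M_2\times M_3$. Suppose that the projection $p_{13}$ is proper on $(\Gamma\times M_3)\cap(M_1\times\Gamma')$. Its image is then an analytic set, which we call the \emph{support} of the convolution
\[
G'G=p_{13*}\bigl((G\times[M_3])\cap([M_1]\times G')\bigr).
\]
This is a class on the support, of degree $\deg G+\deg G'-2\dim M_2$.

\item Convolution is bilinear, associative and compatible with enlarging the closed sets. The diagonal is a unit. Transposition reverses the order of classes of even degree.

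\item Intersection and proper pushforward are compatible with restriction to open sets. The intersection of the classes of two transverse complex submanifolds is the class of their intersection.
\end{enumerate}

The properness in (2) always holds for us, because our correspondences lie over $B$ and each $\cC^{[n]}$ is proper over $B$. Formula \eqref{eq:action} is the case where $M_1$ is a point. By (3), an identity between convolutions therefore gives the same identity between operators on $V$.

\section{Proof of the commutation relations}\label{sec:rel}

\subsection{Reduction to distinct points}

The first lemma says where an identity has to be checked.

\begin{lemma}\label{lem:test}
Let $T\subset\cC^{[n]}\times_B\cC^{[n']}$ be a closed analytic set whose points have weight at most $e$. A class in $\HBM_{2(\beta+e)}(T)$ is zero if it vanishes near every good pair of weight $e$ in $T$.
\end{lemma}

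\begin{proof}
By Proposition \ref{prop:dim}, $\dim T\leq\beta+e$, and every component of dimension $\beta+e$ contains a good pair of weight $e$. Now apply fact (1).
\end{proof}

The second lemma computes a convolution at such a pair. Let each of $G,G'$ be one of the classes $E_\gamma,F_\gamma$. Call $Y$ an \emph{intermediate} of $(Z,Z')$ for $G'G$ if $(Z,Y)$ and $(Y,Z')$ lie on the correspondences carrying $G$ and $G'$, respectively.

\begin{lemma}\label{lem:one}
Suppose that $G'G$ has degree $2(\beta+e)$, and that $(Z,Z')$ has weight $e$ and exactly one intermediate $Y$. Suppose also that
\begin{enumerate}
\item[(a)] $Z,Y,Z'$ are reduced and consist of smooth points of the fiber;
\item[(b)] $Z\cap Z'\subset Y\subset Z\cup Z'\cup P$;
\item[(c)] every section that meets $Z\cup Y\cup Z'$ is the index of $G$ or of $G'$.
\end{enumerate}
Then $G'G=[L]$ near $(Z,Z')$. Here $L$ is the germ of the manifold of pairs obtained from $(Z,Z')$ by moving $b$ and the $e$ points of $(Z\cup Z')\setminus P$, while the points on $P$ stay on their sections.
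\end{lemma}

\begin{proof}
By properness and fact (4), we may compute near the triple $(Z,Y,Z')$. At each point of $Z\cup Y\cup Z'$ choose a coordinate along the fibers of $\cC\to B$, vanishing on the section through that point if there is one. By (a), each of the three Hilbert schemes has a chart consisting of $b$ and one coordinate for each point of the subscheme.

In these charts $G$ and $G'$ are the classes of linear subspaces. Each equates the two copies of $b$ and the coordinates of the shared points. If its index is a section, it also sets the coordinate of the added or removed point to zero. By (b), all copies of a point are equated on the intersection, and every point off $P$ lies in $Z\cup Z'$. By (c), the points on $P$ have coordinate zero. So $p_{13}$ maps the intersection isomorphically onto $L$. It has the expected dimension $\beta+e$, and linear subspaces meeting in the expected dimension are transverse.
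\end{proof}

Note that $L$ depends only on $(Z,Z')$, and not on $G$, $G'$ or $Y$. We will check the hypotheses with the following observation, in which the maximum of two cycles is taken coefficientwise.

\begin{lemma}\label{lem:weight}
Suppose that $\gamma,\delta$ are not the same section, and that $\max(\cyc Z,\cyc{Z'})=\zeta+u+v$ with $\zeta$ effective, $u\in\gamma$ and $v\in\delta$. Then $(Z,Z')$ has weight at most $\deg\zeta+|\gamma|+|\delta|$. If equality holds and the pair is good, then $\zeta+u+v$ is a sum of distinct smooth points, and meets no section other than $\gamma$ or $\delta$.
\end{lemma}

\begin{proof}
The weight is the degree of the part of $\zeta+u+v$ off $P$, which gives the bound. Equality means that $\zeta$ avoids $P$, that $u\notin P$ if $\gamma=\cC$, and that $v\notin P$ if $\delta=\cC$. The points off $P$ are distinct and smooth because the pair is good. Those on $P$ are smooth, and are distinct because different sections are disjoint.
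\end{proof}

\subsection{Proof of the relations between operators of the same kind}

\begin{proposition}\label{prop:EE}
For all $\gamma,\delta$ we have $E_\gamma E_\delta=E_\delta E_\gamma$ and $F_\gamma F_\delta=F_\delta F_\gamma$.
\end{proposition}

\begin{proof}
The second identity is the transpose of the first, and we may assume $\gamma\neq\delta$. Let $T\subset\cC^{[n]}\times_B\cC^{[n+2]}$ be the union of the supports of $E_\gamma E_\delta$ and $E_\delta E_\gamma$. Both classes have degree $2(\beta+e)$, where $e=n+|\gamma|+|\delta|$. Every pair in $T$ satisfies
\[
\cyc{Z'}=\cyc Z+u+v\qquad\text{for some }u\in\gamma,\ v\in\delta.
\]
By Lemma \ref{lem:weight} it has weight at most $e$, and at a good pair of weight $e$ the scheme $Z'=Z\cup u\cup v$ consists of $n+2$ distinct smooth points.

The points $u,v$ cannot both lie on $\gamma\cap\delta$, which meets the fiber at most once. So the only intermediate for $E_\gamma E_\delta$ is $Z\cup v$, and the only one for $E_\delta E_\gamma$ is $Z\cup u$. By Lemma \ref{lem:one}, both classes equal $[L]$ near $(Z,Z')$. By Lemma \ref{lem:test}, they are equal.
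\end{proof}

\subsection{Proof of the mixed relations}

\begin{proposition}\label{prop:FE}
Suppose that $\gamma,\delta$ are not the same section. Let $\Delta\subset\cC^{[n]}\times_B\cC^{[n]}$ be the diagonal. Then
\[
F_\gamma E_\delta-E_\delta F_\gamma=
\begin{cases}
[\Delta]&\text{if }|\gamma|+|\delta|=1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
All the terms have degree $2(\beta+e)$, where $e=n-1+|\gamma|+|\delta|$. Let $T$ be the union of the supports of the two convolutions, together with $\Delta$ if $|\gamma|+|\delta|=1$. Every pair in $T$ satisfies
\[
\cyc Z+v=\cyc{Z'}+u\qquad\text{for some }u\in\gamma,\ v\in\delta.
\]
By Lemma \ref{lem:test}, it suffices to show that such a pair has weight at most $e$, and that the identity holds near it when it is good of weight $e$.

\emph{Case $u\neq v$.} Here $\cyc Z=\zeta+u$ and $\cyc{Z'}=\zeta+v$ with $\zeta$ effective of degree $n-1$, and the maximum of these cycles is $\zeta+u+v$. By Lemma \ref{lem:weight} the weight is at most $e$, and at a good pair of weight $e$ this maximum consists of $n+1$ distinct smooth points. The only intermediate for $F_\gamma E_\delta$ is then $Z\cup Z'$, and the only one for $E_\delta F_\gamma$ is $Z\cap Z'$. By Lemma \ref{lem:one}, both classes equal $[L]$ near $(Z,Z')$. This pair is not on $\Delta$, so the identity holds near it.

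\emph{Case $u=v$.} Here $\cyc Z=\cyc{Z'}$, so the weight is at most $n$. Since $\gamma$ and $\delta$ meet, they are not both sections, and so $n\leq e$. At a good pair of weight $e$ we must have $|\gamma|+|\delta|=1$, and $Z=Z'$ consists of $n$ distinct smooth points off $P$. Exactly one of $\gamma,\delta$ is a section. Let $c$ be its point in the fiber. Any intermediate differs from $Z$ by $c$, and $c\notin Z$. So $E_\delta F_\gamma$ has no intermediate and vanishes near $(Z,Z)$, while $F_\gamma E_\delta$ has the single intermediate $Z\cup c$. By Lemma \ref{lem:one}, it equals $[L]=[\Delta]$ near $(Z,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
By Proposition \ref{prop:EE}, the operators $x_1,\dots,x_m,\mu_+$ commute with each other, and so do $d_1,\dots,d_m,\mu_-$. Apply Proposition \ref{prop:FE} with $(\gamma,\delta)$ equal to $(s_i,\cC)$, $(\cC,s_i)$, $(\cC,\cC)$ and $(s_i,s_j')$, using \eqref{eq:move} in the last case. This gives, in turn,
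\[
[d_i,\mu_+]=1,\qquad[\mu_-,x_i]=1,\qquad[\mu_-,\mu_+]=0,\qquad[d_i,x_j]=0
\]
for all $i,j$. Theorem \ref{thm:rel} follows, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
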